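\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{The growth rate of permutations with bounded displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all integers $1\le a\le b$ we determine the exponential growth rate of the number of permutations with $-a\le\pi(i)-i\le b$. It equals $\prod_{i=1}^{a}(1+1/u_{i})$, where $u$ is the only real solution of
\[
\frac{u_{i}-1}{u_{i}}\left(\frac{u_{i}+1}{u_{i}}\right)^{a+b}=\prod_{j\ne i}\frac{u_{i}-u_{j}+1}{u_{i}-u_{j}-1},\qquad i=1,\dots,a,
\]
with $u_{1}>1$ and $u_{i+1}>u_{i}+1$. The reason is that the transfer matrix of the problem belongs to an integrable spin chain. We also express the rook polynomial of the m\'enage problem with any number of forbidden consecutive diagonals through an explicit system of quadratic equations.
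\end{abstract}

\maketitle

\section{Introduction}

The permutations $\pi$ of $[n]=\{1,\dots,n\}$ that satisfy
\begin{equation}
-a\le\pi(i)-i\le b,\qquad i\in[n],\label{eq:band}
\end{equation}
where $a$ and $b$ are nonnegative integers, are a classical object of enumeration. Their number $V_{a,b}(n)$ is the permanent of a banded Toeplitz matrix. Lagrange \cite{Lagrange} and Lehmer \cite{Lehmer} found recurrences for $a=b\le3$. For each fixed pair $(a,b)$ the transfer matrix method gives a linear recurrence of order at most $\binom{a+b}{a}$, and the growth rate
\[
\mu(a,b)=\lim_{n\to\infty}V_{a,b}(n)^{1/n}
\]
exists; see \cite{Baltic,Klove09} and Section 4.7 of \cite{Stanley}. Recent work on these recurrences and their orders can be found in \cite{AK1,AK2,Anwar}.

For $a=b=d$ the condition (\ref{eq:band}) defines a ball in the Chebyshev metric, whose size enters the bounds for permutation codes. Kl{\o}ve computed $\mu(d,d)$ for $d\le8$. The values are tabulated in \cite{KLTT}, together with the upper bound $((2d+1)!)^{1/(2d+1)}$. In the work of Schmidt and Strasser \cite{SS}, the numbers $\log\mu(a,b)$ appear as the entropies of the irreducible components of a shift formed by permutations of $\mathbb{Z}$, and estimates such as $\mu(a,b)\le a+1$ are proved. To our knowledge, the only exact description of $\mu(a,b)$ available for general $a$ and $b$ has been as the largest root of a polynomial of exponentially large degree, computed case by case.

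The cyclic version of the problem is older. Let $P$ be the permutation matrix of an $n$-cycle and let $1\le m<n$. Denote by $r_{j}$ the number of ways to place $j$ nonattacking rooks on the ones of the circulant $I+P+\dots+P^{m}$, and put
\[
R_{m,n}(x)=\sum_{j=0}^{n}r_{j}x^{n-j}.
\]
This rook polynomial determines the number of permutations that avoid $m+1$ consecutive cyclic diagonals. The case $m=1$ is the m\'enage problem, solved by Touchard \cite{Touchard}. Riordan \cite{Riordan} treated $m=2$ and Whitehead \cite{Whitehead} treated $m=3$. Recurrences for the permanent $R_{m,n}(0)$ were studied by Metropolis, Stein and Stein \cite{MSS} and by Minc \cite{Minc}.

We treat both problems for bands of arbitrary width. Replacing $\pi$ by $\pi^{-1}$ shows that $\mu(a,b)=\mu(b,a)$, and clearly $\mu(0,b)=1$. The following theorem covers all remaining cases.

\begin{thm}\label{thm:main}
Let $1\le a\le b$ and $m=a+b$. The system
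\begin{equation}
\frac{u_{i}-1}{u_{i}}\left(\frac{u_{i}+1}{u_{i}}\right)^{m}=\prod_{j\ne i}\frac{u_{i}-u_{j}+1}{u_{i}-u_{j}-1},\qquad i=1,\dots,a,\label{eq:bethe}
\end{equation}
has exactly one real solution with $u_{1}>1$ and $u_{i+1}>u_{i}+1$ for $1\le i<a$. For this solution,
\[
\mu(a,b)=\prod_{i=1}^{a}\left(1+\frac{1}{u_{i}}\right).
\]
\end{thm}

We also find the Perron eigenvector, and show that $\mu(a,m-a)$ increases strictly with $a$ for $a\le m/2$. The solution of (\ref{eq:bethe}) minimizes an explicit function that is convex in suitable coordinates. As a result $\mu(a,b)$ can be computed in time polynomial in $a+b$ and the number of digits required.

The second theorem describes the whole spectrum of the transfer matrix.

\begin{thm}\label{thm:rook}
Let $m\ge1$ and $x\in\mathbb{C}$. Consider the polynomials
\[
\tau(u)=2u^{m+1}+(m-1-x)u^{m}+c_{m-1}u^{m-1}+\dots+c_{0}
\]
that satisfy
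\begin{equation}
\tau(u)\tau(u-1)\equiv(u+1)^{m}(u-1)^{m+2}\pmod{u^{m}}.\label{eq:quad}
\end{equation}
These $m$ quadratic equations for $c_{0},\dots,c_{m-1}$ have $2^{m}$ complex solutions, counted with multiplicity. Summing over them, we have
\[
R_{m,n}(x)=\sum_{\tau}(-c_{0})^{n},\qquad n>m.
\]
\end{thm}

The tools come from the theory of the Heisenberg spin chain. We use the wave functions of Bethe \cite{Bethe}, and follow Yang and Yang \cite{YY66,YY69} in identifying the leading eigenvector by positivity and in solving the equations by minimizing a potential. Commuting transfer matrices and the quantum determinant are explained in \cite{Faddeev,KS}. The description of a spectrum by quadratic equations comes from the method of separation of variables \cite{Sklyanin92,MN}, and the removal of an extra site by fixing a conserved quantity is modelled on \cite{Sklyanin85}. Our contribution is to show that band permanents and their rook polynomials have this structure, and to carry out the solution.

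In Section 2 we recall the transfer matrix. In Section 3 we compute its action on Bethe's wave functions. In Section 4 we solve the system (\ref{eq:bethe}) and prove Theorem \ref{thm:main}. In Section 5 we embed the transfer matrix in a commuting family and prove Theorem \ref{thm:rook}. The statement on computation is proved in the Appendix.

\section{Preliminary}

Fix $m\ge1$. We place rooks row by row, where row $i$ may use the columns $i,\dots,i+m$. Before row $i$ is treated, the state is the set $S\subset[m]$ of those $j$ for which column $i+j-1$ is already occupied. A \emph{step} from $S$ consists of two operations. First we add to $S$ either one element of $[m+1]\setminus S$, with weight $1$, or nothing, with weight $x$. Then we subtract $1$ from every element and delete $0$ if it occurs. Let $T(x)$ be the $2^{m}\times2^{m}$ matrix whose $(S,S')$ entry is the total weight of the steps from $S$ to $S'$.

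A step that places a rook does not decrease $|S|$, so $T(0)$ is block triangular. Its diagonal block $T_{k}$ acts on functions of the $k$-element subsets of $[m]$ by
\begin{equation}
(T_{k}f)(S)=\begin{cases}
f(S-1), & 1\notin S,\\[2pt]
\displaystyle\sum_{\ell\in[m]\setminus X}f(X\cup\{\ell\}), & 1\in S,\quad X=(S\setminus\{1\})-1.
\end{cases}\label{eq:Tk}
\end{equation}
The following facts are standard, see \cite{MSS,SS,Stanley}. We include the proof to fix the conventions.

\begin{prop}\label{prop:transfer}
For $n>m$ we have $R_{m,n}(x)=\tr T(x)^{n}$. For $0\le k\le m$ the matrix $T_{k}$ is primitive, and its Perron root is $\mu(k,m-k)$.
\end{prop}

\begin{proof}
Each element of a state is deleted within $m$ steps, so the state is determined by the last $m$ choices. Hence closed walks of length $n$ correspond to $n$-periodic placements of nonattacking rooks on the infinite band. For $n>m$ these are the placements on the circulant. A placement with $j$ rooks per period has weight $x^{n-j}$, which proves the first claim.

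In a step of $T_{k}$ that adds the element $j$, the sum of the elements of the state changes by $j-k-1$. The smallest $j\notin S$ is always allowed, and it is at most $k$ unless $S=[k]$. Thus every state leads to $[k]$, and there is a loop at $[k]$. Conversely, we reach $\{s_{1}<\dots<s_{k}\}$ from $[k]$ in $k$ steps by adding $s_{r}+k-r+1$ at step $r$. So $T_{k}$ is primitive.

A walk of $T_{k}$ of length $n$ from $[k]$ to $[k]$ is a placement of rooks in the rows $1,\dots,n$ that occupies exactly the columns $k+1,\dots,k+n$. Writing $\pi(i)+k$ for the column used by row $i$, we get $V_{k,m-k}(n)=(T_{k}^{n})_{[k],[k]}$. The Perron--Frobenius theorem gives the last claim.
\end{proof}

\section{An explicit eigenvector}

Let $1\le k\le m$ and let $u$ belong to the domain
\[
D_{k}=\{u\in\mathbb{R}^{k}:\ u_{1}>1,\ u_{i+1}>u_{i}+1\text{ for }1\le i<k\}.
\]
We put
\[
z_{i}=\frac{u_{i}}{u_{i}+1},\qquad\lambda(u)=\prod_{i=1}^{k}\frac{1}{z_{i}},\qquad g(v,w)=\frac{v-w-1}{v-w}.
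\]
For a set of integers $S=\{s_{1}<\dots<s_{k}\}$, Bethe's wave function is
\begin{equation}
F(S)=\sum_{\sigma}\ \prod_{q<r}g(u_{\sigma(q)},u_{\sigma(r)})\prod_{r=1}^{k}z_{\sigma(r)}^{s_{r}},\label{eq:F}
\end{equation}
where $\sigma$ runs over the permutations of $[k]$. Since $g(v,w)>0$ for $|v-w|>1$, every term is positive. Moreover,
\begin{equation}
F(S-1)=\lambda(u)F(S).\label{eq:shift}
\end{equation}
Let $F_{i}$ be the function (\ref{eq:F}) formed with the $k-1$ numbers $u_{j}$, $j\ne i$, with $F_{1}=1$ when $k=1$. We also put
\[
A_{i}=\prod_{j\ne i}g(u_{i},u_{j})>0,\qquad B_{i}=\prod_{j\ne i}g(u_{j},u_{i})>0.
\]
The sum in (\ref{eq:Tk}) telescopes on $F$. The cancellation is the one behind the highest weight property of Bethe vectors \cite{Faddeev}, but here the boundary terms are kept.

\begin{lem}\label{lem:tel}
For every set $X\subset[m-1]$ with $k-1$ elements,
\begin{align}
F(\{0\}\cup X) & =\sum_{i=1}^{k}A_{i}F_{i}(X),\label{eq:tel1}\\
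\sum_{\ell\in[m]\setminus X}F(X\cup\{\ell\}) & =\sum_{i=1}^{k}u_{i}\left(A_{i}-z_{i}^{m}B_{i}\right)F_{i}(X).\label{eq:tel2}
\end{align}
\end{lem}

\begin{proof}
Grouping the terms of (\ref{eq:F}) according to $i=\sigma(1)$ gives (\ref{eq:tel1}).

Write $X=\{s_{1}<\dots<s_{k-1}\}$, $s_{0}=0$ and $s_{k}=m+1$. If $\ell$ lies in the $r$th gap, $s_{r-1}<\ell<s_{r}$, then it enters (\ref{eq:F}) only through the factor $z_{\sigma(r)}^{\ell}$. We sum over each gap by the formula
\[
\sum_{s<\ell<s'}z_{i}^{\ell}=u_{i}z_{i}^{s}-(u_{i}+1)z_{i}^{s'},
\]
which also holds for the empty gap $s'=s+1$. Each gap thus gives one term at its lower end and one at its upper end.

Fix $1\le r\le k-1$ and put $v=u_{\sigma(r)}$, $w=u_{\sigma(r+1)}$. The upper end of gap $r$ and the lower end of gap $r+1$ give the same monomial in the $z_{i}$. In this monomial both $z_{\sigma(r)}$ and $z_{\sigma(r+1)}$ have exponent $s_{r}$. The sum of the two terms is therefore
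\[
(w-v-1)g(v,w)=\frac{1-(v-w)^{2}}{v-w}
\]
times a factor that is unchanged when $\sigma(r)$ and $\sigma(r+1)$ are exchanged. The displayed expression changes sign under this exchange, so these terms cancel in the sum over $\sigma$.

Two ends remain. The lower end of the first gap gives $\sum_{i}u_{i}A_{i}F_{i}(X)$. The upper end of the last gap gives $-\sum_{i}(u_{i}+1)z_{i}^{m+1}B_{i}F_{i}(X)$. Since $(u_{i}+1)z_{i}=u_{i}$, we obtain (\ref{eq:tel2}).
\end{proof}

For $u\in D_{k}$ define
\begin{equation}
\Phi_{i}(u)=\log\frac{u_{i}-1}{u_{i}}+m\log\frac{u_{i}+1}{u_{i}}-\sum_{j\ne i}\log\frac{u_{i}-u_{j}+1}{u_{i}-u_{j}-1}.\label{eq:Phi}
\end{equation}
For $k=a$ the system (\ref{eq:bethe}) says that all $\Phi_{i}$ vanish.

\begin{prop}\label{prop:eigen}
Let $u\in D_{k}$. If $\Phi_{i}(u)\le0$ for all $i$, then $\mu(k,m-k)\le\lambda(u)$. If $\Phi_{i}(u)\ge0$ for all $i$, then $\mu(k,m-k)\ge\lambda(u)$. If all $\Phi_{i}(u)$ vanish, then $F$ is the Perron eigenvector of $T_{k}$.
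\end{prop}

\begin{proof}
If $1\notin S$, then $(T_{k}F)(S)=\lambda(u)F(S)$ by (\ref{eq:Tk}) and (\ref{eq:shift}). Let $1\in S$, so that $S-1=\{0\}\cup X$. From (\ref{eq:Phi}) we have
\[
u_{i}z_{i}^{m}B_{i}=(u_{i}-1)e^{-\Phi_{i}(u)}A_{i}.
\]
Subtracting (\ref{eq:tel1}) from (\ref{eq:tel2}), we find
\[
(T_{k}F)(S)-\lambda(u)F(S)=\sum_{i=1}^{k}(u_{i}-1)\left(1-e^{-\Phi_{i}(u)}\right)A_{i}F_{i}(X).
\]
The $i$th term has the sign of $\Phi_{i}(u)$. In the three cases we therefore have $T_{k}F\le\lambda(u)F$, $T_{k}F\ge\lambda(u)F$ and $T_{k}F=\lambda(u)F$, respectively. Since $F>0$, pairing with the positive left Perron eigenvector of $T_{k}$ proves the claims.
\end{proof}

\section{The growth rate}

In this section $1\le a\le b$ and $m=a+b$, so that $m\ge2a$. We show that (\ref{eq:bethe}) has exactly one solution in $D_{a}$. Let
\[
h(v)=(v+1)\log(v+1)-v\log v,\qquad v\ge0.
\]
This function is continuous and increases from $h(0)=0$ to infinity, with $h'(v)=\log(1+1/v)$. On the closure of $D_{a}$ we define
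\begin{equation}
Y(u)=\sum_{i=1}^{a}\bigl(mh(u_{i})-h(u_{i}-1)\bigr)-\sum_{i<j}\bigl(h(u_{j}-u_{i})+h(u_{j}-u_{i}-1)\bigr).\label{eq:Y}
\end{equation}
Differentiation gives $\partial Y/\partial u_{i}=\Phi_{i}$ in $D_{a}$. Thus the solutions of (\ref{eq:bethe}) in $D_{a}$ are the critical points of $Y$.

\begin{lem}\label{lem:exist}
The function $Y$ is positive and attains its minimum at a point of $D_{a}$.
\end{lem}

\begin{proof}
Since $h$ is increasing and $m\ge2a$,
\begin{equation}
Y(u)\ge\sum_{j=1}^{a}\bigl(m-1-2(j-1)\bigr)h(u_{j})\ge\sum_{j=1}^{a}h(u_{j}).\label{eq:coercive}
\end{equation}
Hence $Y$ is positive and attains its minimum on the closure of $D_{a}$.

Let $u$ be a boundary point, and replace each $u_{i}$ by $u_{i}+i\varepsilon$ with $\varepsilon>0$. The new point lies in $D_{a}$. The terms $mh(u_{i})$ increase by $O(\varepsilon)$, because $u_{i}\ge1$. Every subtracted term in (\ref{eq:Y}) increases, and at least one of them changes from $h(0)=0$ to $h(\varepsilon)\ge\varepsilon\log(1/\varepsilon)$. So $Y$ decreases for small $\varepsilon$, and $u$ is not a minimizer.
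\end{proof}

For uniqueness we change to the coordinates
\[
p_{i}=\log\left(1+\frac{1}{u_{i}}\right),\qquad u_{i}=\frac{1}{2}\coth\frac{p_{i}}{2}-\frac{1}{2}.
\]

\begin{lem}\label{lem:convex}
In the coordinates $p$ the domain $D_{a}$ is convex, and $Y-|p|^{2}$ is a convex function on it.
\end{lem}

\begin{proof}
For $p_{i}>p_{j}>0$ put
\begin{equation}
\omega_{ij}=\frac{1}{u_{j}-u_{i}}=\frac{2\sinh\frac{p_{i}}{2}\sinh\frac{p_{j}}{2}}{\sinh\frac{p_{i}-p_{j}}{2}}=\sinh p_{j}+\frac{2\sinh^{2}\frac{p_{j}}{2}}{\tanh\frac{p_{i}-p_{j}}{2}}.\label{eq:omega}
\end{equation}
For positive $\xi$ and $\eta$, the function $\xi^{2}/\eta$ is convex, increasing in $\xi$ and decreasing in $\eta$. On the positive half line $\sinh$ is convex and $\tanh$ is concave. Hence $\omega_{ij}$ is a convex function of $p$. The domain $D_{a}$ is given by
\begin{equation}
\log2>p_{1}>\dots>p_{a}>0,\qquad\omega_{i,i+1}<1\quad(1\le i<a),\label{eq:domain}
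\end{equation}
so it is convex.

We now write
\[
Y=(m-2a+1)\sum_{i}h(u_{i})+\sum_{i}\bigl(h(u_{i})-h(u_{i}-1)\bigr)+\sum_{i<j}Y_{ij},
\]
where
\[
Y_{ij}=2h(u_{i})+2h(u_{j})-h(u_{j}-u_{i})-h(u_{j}-u_{i}-1),
\]
and examine the three sums in turn. First,
\begin{equation}
h(u_{i})=\frac{p_{i}}{2}\coth\frac{p_{i}}{2}-\log\left(2\sinh\frac{p_{i}}{2}\right).\label{eq:hp}
\end{equation}
The first term is convex, because $(\xi\coth\xi)''=2(\xi\coth\xi-1)/\sinh^{2}\xi>0$. The second term has second derivative $u_{i}(u_{i}+1)\ge2$ with respect to $p_{i}$. Since $m-2a+1\ge1$, the first sum remains convex after $|p|^{2}$ is subtracted.

Next, using $du_{i}/dp_{i}=-u_{i}(u_{i}+1)$, we compute
\[
\frac{d}{dp_{i}}\bigl(h(u_{i})-h(u_{i}-1)\bigr)=-u_{i}(u_{i}+1)\log\left(1-u_{i}^{-2}\right)=\left(1+\frac{1}{u_{i}}\right)\sum_{r\ge1}\frac{u_{i}^{2-2r}}{r}.
\]
This decreases with $u_{i}$ and hence increases with $p_{i}$. So the second sum is convex.

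Finally, for $\delta>1$ we have
\[
h(\delta)+h(\delta-1)=2+\int_{-1}^{1}\log(\delta+s)\,ds=2+2\log\delta+\int_{0}^{1}\log\left(1-\frac{s^{2}}{\delta^{2}}\right)ds.
\]
Together with (\ref{eq:omega}) and (\ref{eq:hp}), this gives
\[
Y_{ij}=p_{i}\coth\frac{p_{i}}{2}+p_{j}\coth\frac{p_{j}}{2}-2\log\left(2\sinh\frac{p_{i}-p_{j}}{2}\right)-2-\int_{0}^{1}\log\left(1-s^{2}\omega_{ij}^{2}\right)ds.
\]
The last term, with its sign, is an increasing convex function of $\omega_{ij}\in(0,1)$, so it is convex in $p$. The other terms are convex as well.
\end{proof}

We arrive at the following more detailed form of Theorem \ref{thm:main}.

\begin{thm}\label{thm:growth}
Let $1\le a\le b$. The system (\ref{eq:bethe}) has exactly one solution in $D_{a}$, namely the minimizer of $Y$. For this solution the function (\ref{eq:F}) is the Perron eigenvector of $T_{a}$, and
\[
\log\mu(a,b)=p_{1}+\dots+p_{a}.
\]
Moreover,
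\begin{equation}
\mu(a-1,b+1)\le\frac{u_{a}}{u_{a}+1}\,\mu(a,b)<\mu(a,b).\label{eq:mono}
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{lem:exist} the function $Y$ has a critical point in $D_{a}$, and by Lemma \ref{lem:convex} it has no other. Proposition \ref{prop:eigen} gives the eigenvector and the formula for $\mu(a,b)$.

For $a=1$ the first inequality in (\ref{eq:mono}) reads $1\le1$. For $a\ge2$ let $v=(u_{1},\dots,u_{a-1})\in D_{a-1}$. With the same value of $m$, (\ref{eq:Phi}) gives
\[
\Phi_{i}(v)=\log\frac{u_{a}-u_{i}-1}{u_{a}-u_{i}+1}<0,\qquad1\le i<a.
\]
Proposition \ref{prop:eigen} then yields $\mu(a-1,b+1)\le\lambda(v)$, which is (\ref{eq:mono}).
\end{proof}

For $a=b=1$ the system is $u_{1}^{2}=u_{1}+1$, and $\mu(1,1)$ is the golden ratio. For $a=b=2$ the solution is $u\approx(1.04353,\,5.2183)$. It gives $\mu(2,2)\approx2.3336$, in agreement with the table in \cite{KLTT}.

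By Proposition \ref{prop:transfer}, the permanent of the circulant equals $\sum_{k}\tr T_{k}^{n}$. The inequality (\ref{eq:mono}) identifies the dominant blocks. Thus, for fixed $m\ge2$,
\[
\lim_{n\to\infty}\frac{\per(I+P+\dots+P^{m})}{\mu(\lfloor m/2\rfloor,\lceil m/2\rceil)^{n}}=\begin{cases}
1, & m\text{ even},\\
2, & m\text{ odd}.
\end{cases}
\]

\section{Integrable transfer matrices}

We now consider the full matrix $T(x)$. Let $e_{0},e_{1}$ be the basis of $\mathbb{C}^{2}$, and let $E_{\alpha\beta}$ be the matrix unit that sends $e_{\beta}$ to $e_{\alpha}$. The space $\mathcal{V}=(\mathbb{C}^{2})^{\otimes m}$ has the basis $e_{S}$, $S\subset[m]$, where the $j$th factor of $e_{S}$ is $e_{1}$ if $j\in S$ and $e_{0}$ otherwise. We write $E_{\alpha\beta}^{(j)}$ for $E_{\alpha\beta}$ acting on the $j$th factor, and put $\Xi=\sum_{j}E_{10}^{(j)}$.

Let $\mathcal{H}$ be the space of entire functions of a variable $y$ with values in $\mathcal{V}$, and let $\partial=d/dy$. Consider the following matrices of operators on $\mathcal{H}$, with rows and columns indexed by $0$ and $1$:
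\begin{gather*}
L_{j}(u)=\begin{pmatrix}u+E_{00}^{(j)} & E_{10}^{(j)}\\
E_{01}^{(j)} & u+E_{11}^{(j)}
\end{pmatrix},\qquad j=1,\dots,m,\\
L_{*}(u)=\begin{pmatrix}u+y\partial & \partial\\
-y-y^{2}\partial & u-1-y\partial
\end{pmatrix},\qquad K=\begin{pmatrix}1 & 0\\
1 & 1
\end{pmatrix}.
\end{gather*}
For complex parameters $w_{1},\dots,w_{m}$ with $|w_{j}|<1/2$ we define
\begin{gather*}
M(u)=L_{1}(u-w_{1})\cdots L_{m}(u-w_{m}),\\
N(u)=M(u)L_{*}(u)K,\qquad t(u)=N_{00}(u)+N_{11}(u).
\end{gather*}
The next lemma is the usual commutation and fusion argument \cite{Faddeev,KS}.

\begin{lem}\label{lem:fusion}
The operators $t(u)$ commute with each other, and
\begin{equation}
t(u-1)t(u)\equiv(u-1)^{2}\prod_{j=1}^{m}\bigl((u-w_{j})^{2}-1\bigr)\quad\text{modulo }\prod_{j=1}^{m}(u-w_{j}).\label{eq:fusion}
\end{equation}
\end{lem}

\begin{proof}
For a $2\times2$ matrix $G$ of operators write $G'=G\otimes1$ and $G''=1\otimes G$. Let $\Pi$ be the flip of $\mathbb{C}^{2}\otimes\mathbb{C}^{2}$. Each of $L_{j}$ and $L_{*}$ has $(\alpha,\beta)$ entry of the form $u\delta_{\alpha\beta}+\mathcal{E}_{\beta\alpha}$, where, by direct calculation,
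\begin{equation}
[\mathcal{E}_{\alpha\beta},\mathcal{E}_{\gamma\nu}]=\delta_{\beta\gamma}\mathcal{E}_{\alpha\nu}-\delta_{\alpha\nu}\mathcal{E}_{\gamma\beta}.\label{eq:gl2}
\end{equation}
Comparing entries shows that, for a matrix $G$ of this form, (\ref{eq:gl2}) is equivalent to
\begin{equation}
(u-v+\Pi)\,G'(u)G''(v)=G''(v)G'(u)\,(u-v+\Pi).\label{eq:RLL}
\end{equation}
The relation (\ref{eq:RLL}) also holds for the constant matrix $K$. Entries of different factors of $N$ commute, so $N'(u)N''(v)$ is the product of the matrices $G'(u)G''(v)$ over the factors $G$ of $N$. Hence (\ref{eq:RLL}) holds for $N$. The matrix $u-v+\Pi$ is invertible for $u-v\ne\pm1$, and taking the trace over $\mathbb{C}^{2}\otimes\mathbb{C}^{2}$ gives the polynomial identity $t(u)t(v)=t(v)t(u)$.

Now take $(u-1,u)$ in place of $(u,v)$ in (\ref{eq:RLL}). It follows that $G'(u-1)G''(u)$ preserves the symmetric tensors $\ker(\Pi-1)$. On the quotient by this subspace it acts as
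\[
G_{00}(u-1)G_{11}(u)-G_{10}(u-1)G_{01}(u).
\]
This expression equals $u^{2}-1$ for $L_{j}$ and $1$ for $K$. For $L_{*}$ it equals
\[
(u-1+y\partial)(u-1-y\partial)+y\partial+y^{2}\partial^{2}=(u-1)^{2}.
\]
Therefore $t(u-1)t(u)$, which is the trace of $N'(u-1)N''(u)$, equals the right hand side of (\ref{eq:fusion}) plus the trace over the symmetric tensors.

The matrix $L_{j}(0)$ is the flip of the auxiliary copy of $\mathbb{C}^{2}$ with the $j$th factor of $\mathcal{V}$. Hence
\[
L_{j}'(-1)L_{j}''(0)=\bigl(L_{j}'(0)-1\bigr)L_{j}''(0)=L_{j}''(0)(\Pi-1),
\]
which vanishes on symmetric tensors. So the restriction of the $j$th factor of $N'(u-1)N''(u)$ to symmetric tensors is divisible by $u-w_{j}$. This proves (\ref{eq:fusion}).
\end{proof}

We remove the variable $y$ by fixing the value of $J=\partial+\Xi$. The kernel of $J+x$ consists of the functions $f(y)=e^{-y(x+\Xi)}f(0)$. We identify it with $\mathcal{V}$ by $f\mapsto f(0)$.

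\begin{prop}\label{prop:reduce}
The kernel of $J+x$ is invariant under $t(u)$. The resulting operator on $\mathcal{V}$ is
\begin{equation}
t(u)=uM_{00}+(u-1)(M_{01}+M_{11})-(M_{00}+M_{10})(x+\Xi),\label{eq:t}
\end{equation}
where $M=M(u)$, and its two leading terms are
\begin{equation}
2u^{m+1}+\Bigl(m-1-x-2\sum_{j}w_{j}\Bigr)u^{m}.\label{eq:lead}
\end{equation}
If all $w_{j}$ vanish, then $-t(0)$ is the transpose of $T(x)$.
\end{prop}

\begin{proof}
By (\ref{eq:gl2}), each of the matrices $G=L_{j},L_{*}$ satisfies $[J,G]=[G,E_{10}]$. Here $J$ acts on the entries and $E_{10}$ is a numerical matrix. The same relation holds for $K=1+E_{10}$, and hence for $N$. Taking the trace gives $[J,t(u)]=0$.

If $(J+x)f=0$, then $(\partial f)(0)=-(x+\Xi)f(0)$. After evaluation at $y=0$, the matrix $L_{*}(u)K$ therefore acts on $f(0)$ as
\[
\begin{pmatrix}u-x-\Xi & -x-\Xi\\
u-1 & u-1
\end{pmatrix}.
\]
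This gives (\ref{eq:t}). Expanding the product $N(u)$, we see that on $\mathcal{H}$ the polynomial $t(u)$ begins with $2u^{m+1}+(m-1+J-2\sum_{j}w_{j})u^{m}$. This gives (\ref{eq:lead}).

Let all $w_{j}$ vanish. Then
\[
M_{\alpha\beta}(0)\,e_{s_{1}}\otimes\dots\otimes e_{s_{m}}=\delta_{\alpha s_{1}}\,e_{s_{2}}\otimes\dots\otimes e_{s_{m}}\otimes e_{\beta}.
\]
By (\ref{eq:t}), $-t(0)=(M_{00}+M_{10})(x+\Xi)+(M_{01}+M_{11})$. The first summand adds to the state either nothing, with weight $x$, or one new element of $[m]$, and then shifts. The second summand adds the element $m+1$ and shifts. These are exactly the steps of Section 2.
\end{proof}

From now on $t(u)$ denotes the operator (\ref{eq:t}) on $\mathcal{V}$. Its coefficients commute, so they are triangular in a common basis. The diagonal entries form a multiset of $2^{m}$ polynomials in $u$, which we call the \emph{spectrum} of $t$.

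\begin{thm}\label{thm:spectrum}
Let all $w_{j}$ vanish. The spectrum of $t$ is the multiset of the solutions $\tau$ of (\ref{eq:quad}). In particular, the eigenvalues of $T(x)$, with algebraic multiplicities, are the numbers $-\tau(0)$.
\end{thm}

\begin{proof}
We first allow all $w$ with $|w_{j}|<1/2$. Let $\tau$ be the polynomial (\ref{eq:lead}) plus an unknown polynomial $c(u)$ of degree at most $m-1$. Impose the congruence (\ref{eq:fusion}) with $\tau$ in place of $t$. The coefficients of the remainder give $m$ quadratic equations for the $m$ coefficients of $c$, which depend polynomially on $w$ and $x$. For $w=0$ this is the system (\ref{eq:quad}).

The homogeneous quadratic parts of these equations vanish exactly when $\prod_{j}(u-w_{j})$ divides $c(u)c(u-1)$. In that case $c$ has at least $m$ zeros, with multiplicity, in the union of the disjoint discs $|u|<1/2$ and $|u+1|<1/2$. So $c=0$, and the system has no solutions at infinity. By B\'ezout's theorem it has exactly $2^{m}$ solutions, counted with multiplicity. For the same reason the solutions are locally uniformly bounded in $(w,x)$. Local intersection numbers are conserved under perturbation (see Chapter 5 of \cite{GH}), so the multiset of solutions depends continuously on $(w,x)$.

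By Lemma \ref{lem:fusion} and Proposition \ref{prop:reduce}, each member of the spectrum of $t$ is a solution. We claim that the $2^{m}$ members are distinct for a dense set of $(w,x)$. Let the $w_{j}$ be distinct. By (\ref{eq:t}), as $x\to\infty$,
\[
-\frac{t(u)}{x}\to M_{00}+M_{10}=\sum_{\alpha_{0},\dots,\alpha_{m-1}\in\{0,1\}}\ \prod_{j=1}^{m}L_{j}(u-w_{j})_{\alpha_{j-1}\alpha_{j}},\qquad\alpha_{m}=0.
\]
Consider a term in which some index equals $1$, and take the largest $j$ with $\alpha_{j-1}=1$. This term removes $j$ from the state and changes no larger element, so it decreases $\sum_{i\in S}2^{i}$. Hence the limit is triangular. Its diagonal entries come from the term with all indices zero, and they are
\[
\prod_{j\in S}(u-w_{j})\prod_{j\notin S}(u-w_{j}+1),\qquad S\subset[m].
\]
These polynomials are distinct, so their values at some point $u_{0}$ are distinct. The discriminant of the characteristic polynomial of $t(u_{0})$ is thus a nonzero polynomial in $x$. The claim follows.

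On this dense set the spectrum supplies $2^{m}$ distinct solutions. These are then all the solutions, each with multiplicity one. Hence, for every linear functional $\varphi$ on polynomials in $u$,
\[
\det\bigl(\zeta-\varphi(t)\bigr)=\prod_{\tau}\bigl(\zeta-\varphi(\tau)\bigr),\qquad\zeta\in\mathbb{C},
\]
where $\tau$ runs over the solutions with multiplicity. By continuity this identity holds for all $(w,x)$. We set $w=0$ and choose $\varphi$ injective on the finitely many polynomials that occur in either multiset. This shows that the two multisets coincide. The last statement follows from Proposition \ref{prop:reduce}.
\end{proof}

Theorem \ref{thm:rook} follows from Theorem \ref{thm:spectrum} and Proposition \ref{prop:transfer}. By inclusion and exclusion, for $n>m$ the number of permutations of $\mathbb{Z}/n\mathbb{Z}$ with $\pi(i)-i\notin\{0,\dots,m\}$ for all $i$ is therefore
\[
\sum_{j=0}^{n}(-1)^{j}r_{j}\,(n-j)!=\int_{0}^{\infty}e^{-s}\sum_{\tau}\tau(0)^{n}\,ds,
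\]
where $\tau$ runs over the solutions of (\ref{eq:quad}) with $x=-s$.

As examples, put $\zeta=-c_{0}$. For $m=1$ the system (\ref{eq:quad}) is $\zeta^{2}-(x+2)\zeta+1=0$, the equation of the classical m\'enage problem. For $m=2$, elimination of $c_{1}$ gives
\[
(\zeta-1)\bigl(\zeta^{3}-(x+2)\zeta^{2}-x\zeta+1\bigr)=0.
\]
The cubes of these four roots sum to $x^{3}+9x^{2}+18x+6$, which is the rook polynomial of the full $3\times3$ board, as it should be.

\section{Discussion}

The matrices $T_{k}$ have long been used to count permutations in a band, one width at a time. We have shown that they are diagonal blocks of a member of a commuting family, obtained from the Heisenberg chain by adding one site with an infinite dimensional representation. The Perron root of a matrix of size $\binom{a+b}{a}$ is then determined by only $a$ equations. Proposition \ref{prop:eigen} also turns any point of $D_{a}$ at which the functions $\Phi_{i}$ have a common sign into a rigorous bound.

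Several questions remain. We have no formula of comparable size for the constant $C$ in $V_{a,b}(n)\sim C\mu(a,b)^{n}$. The sum in Theorem \ref{thm:rook} has $2^{m}$ terms, so it does not by itself count the permutations in time polynomial in both $m$ and $n$. We have also not considered bands whose width is proportional to $n$, for which see \cite{SV}.

\appendix

\section{Computation of the growth rate}

We use the following result from Section 4.3 of \cite{GLS}. Suppose that a convex body is given together with a ball inside it, a ball containing it, and a weak membership oracle. For a rational point $q$ and a rational $\delta>0$, such an oracle correctly asserts either that $q$ is within distance $\delta$ of the body, or that the $\delta$-ball about $q$ is not contained in the body. Then, for a linear function and $\eta>0$, one can find a point within distance $\eta$ of the body whose value exceeds the minimum by at most $\eta$. The time needed is polynomial in the length of the input and $\log(1/\eta)$.

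\begin{prop}
For $0<\varepsilon<1$, the number $\mu(a,b)$ can be computed with error at most $\varepsilon$ in time polynomial in $m=a+b$ and $\log(1/\varepsilon)$.
\end{prop}

\begin{proof}
We may assume $1\le a\le b$, and we work in the coordinates $p$. Let $p^{0}$ be the point with $u_{i}=2i$, and put $s_{0}=Y(p^{0})+1$. Let $\mathcal{C}$ be the set of pairs $(p,s)$ such that $u$ lies in the closure of $D_{a}$ and $Y(p)\le s\le s_{0}+1$. By (\ref{eq:coercive}) and Lemma \ref{lem:convex}, this set is compact and convex. It lies in a ball of radius $m^{O(1)}$. Near $p^{0}$ we have $|du_{i}/dp_{i}|=O(m^{2})$ and $|\Phi_{i}|=O(m)$, so $\mathcal{C}$ contains a ball of radius $m^{-O(1)}$ about a rational point close to $(p^{0},s_{0})$.

The constraints defining $\mathcal{C}$ are those coming from (\ref{eq:domain}) and the two constraints on $s$. They are convex, and they hold with margin $m^{-O(1)}$ at $(p^{0},s_{0})$. Suppose that the $\delta$-ball about $q$ lies in $\mathcal{C}$. Then $q$ is a convex combination of a point of $\mathcal{C}$ and of $(p^{0},s_{0})$, the latter with weight at least $\delta m^{-O(1)}$. So every constraint holds at $q$ with margin $\delta m^{-O(1)}$. We test the constraints one after another, with error a fixed small fraction of this margin: first the linear ones, then those on $\omega_{i,i+1}$, and last the one on $Y$. This requires only polynomially many digits of elementary functions, and it gives a weak membership oracle.

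We now minimize $s$ over $\mathcal{C}$ with accuracy $\eta$. Let $p^{*}$ be the minimizer of $Y$. By Lemma \ref{lem:convex}, $Y(p)-Y(p^{*})\ge|p-p^{*}|^{2}$, so the result determines $p^{*}$ up to $O(\sqrt{\eta})$. By Theorem \ref{thm:growth}, $\mu(a,b)=\exp(p_{1}^{*}+\dots+p_{a}^{*})$, and this number is at most $m+1$. It therefore suffices to take $\eta=\varepsilon^{2}m^{-O(1)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK1}Alekseyev, M.A., Khomovsky, D.I., Constructive recurrences for determinants and permanents of banded Toeplitz matrices. Preprint arXiv:2609.13674 (2026)

\bibitem{AK2}Alekseyev, M.A., Khomovsky, D.I., Symmetry reductions and recurrence degrees for banded Toeplitz determinants and permanents. Preprint arXiv:2609.23224 (2026)

\bibitem{Anwar}Anwar, M.F., Closed formulas for the permanents of structured matrices. Preprint arXiv:2611.17812 (2026)

\bibitem{Baltic}Balti\'c, V., On the number of certain types of strongly restricted permutations. Appl. Anal. Discrete Math. 4, 119--135 (2010)

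\bibitem{Bethe}Bethe, H., Zur Theorie der Metalle. I. Z. Phys. 71, 205--226 (1931)

\bibitem{Faddeev}Faddeev, L.D., How algebraic Bethe ansatz works for integrable model. Les Houches lectures, arXiv:hep-th/9605187 (1996)

\bibitem{GH}Griffiths, P., Harris, J., Principles of Algebraic Geometry. Wiley, New York (1978)

\bibitem{GLS}Gr\"otschel, M., Lov\'asz, L., Schrijver, A., Geometric Algorithms and Combinatorial Optimization. Springer, Berlin (1988)

\bibitem{Klove09}Kl{\o}ve, T., Generating functions for the number of permutations with limited displacement. Electron. J. Combin. 16, R104 (2009)

\bibitem{KLTT}Kl{\o}ve, T., Lin, T.-T., Tsai, S.-C., Tzeng, W.-G., Permutation arrays under the Chebyshev distance. IEEE Trans. Inform. Theory 56, 2611--2617 (2010)

\bibitem{KS}Kulish, P.P., Sklyanin, E.K., Quantum spectral transform method. Recent developments. Lecture Notes in Physics 151, 61--119. Springer, Berlin (1982)

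\bibitem{Lagrange}Lagrange, R., Quelques r\'esultats dans la m\'etrique des permutations. Ann. Sci. \'Ecole Norm. Sup. 79, 199--241 (1962)

\bibitem{Lehmer}Lehmer, D.H., Permutations with strongly restricted displacements. In: Combinatorial Theory and its Applications II, 755--770. North-Holland, Amsterdam (1970)

\bibitem{MN}Maillet, J.M., Niccoli, G., On quantum separation of variables. J. Math. Phys. 59, 091417 (2018)

\bibitem{MSS}Metropolis, N., Stein, M.L., Stein, P.R., Permanents of cyclic $(0,1)$ matrices. J. Combin. Theory 7, 291--321 (1969)

\bibitem{Minc}Minc, H., Permanental compounds and permanents of $(0,1)$-circulants. Linear Algebra Appl. 86, 11--42 (1987)

\bibitem{Riordan}Riordan, J., Discordant permutations. Scripta Math. 20, 14--23 (1954)

\bibitem{SS}Schmidt, K., Strasser, G., Permutations of $\mathbb{Z}^{d}$ with restricted movement. Studia Math. 235, 137--170 (2016)

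\bibitem{SV}Schwartz, M., Vontobel, P.O., Improved lower bounds on the size of balls over permutations with the infinity metric. IEEE Trans. Inform. Theory 63, 6227--6239 (2017)

\bibitem{Sklyanin85}Sklyanin, E.K., Goryachev--Chaplygin top and the inverse scattering method. J. Soviet Math. 31, 3417--3431 (1985)

\bibitem{Sklyanin92}Sklyanin, E.K., Quantum inverse scattering method. Selected topics. arXiv:hep-th/9211111 (1992)

\bibitem{Stanley}Stanley, R.P., Enumerative Combinatorics, Volume 1, second edition. Cambridge University Press, Cambridge (2012)

\bibitem{Touchard}Touchard, J., Sur un probl\`eme de permutations. C. R. Acad. Sci. Paris 198, 631--633 (1934)

\bibitem{Whitehead}Whitehead, E.G., Jr., Four-discordant permutations. J. Austral. Math. Soc. Ser. A 28, 369--377 (1979)

\bibitem{YY66}Yang, C.N., Yang, C.P., One-dimensional chain of anisotropic spin-spin interactions. I. Phys. Rev. 150, 321--327 (1966)

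\bibitem{YY69}Yang, C.N., Yang, C.P., Thermodynamics of a one-dimensional system of bosons with repulsive delta-function interaction. J. Math. Phys. 10, 1115--1122 (1969)

\end{thebibliography}

\end{document}
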